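# Uniform sharp asymptotics of Christoffel functions on arbitrary convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prymak computed the Christoffel function of a planar convex body up to a constant factor, using inscribed ellipses and circumscribed parallelograms, and conjectured the same result in higher dimensions. We prove this conjecture. We also replace the constant factor by an exact asymptotic formula with an explicit error term. The formula is uniform over all convex bodies in $\mathbb R^d$ and holds up to the boundary layer of width $n^{-2}$. No symmetry or smoothness is assumed. As consequences, we obtain bulk universality of the Christoffel–Darboux kernel and asymptotic sharpness of the inscribed-ellipse Bernstein inequality on every convex body.

## 1. Introduction

Let $D\subset\mathbb R^d$ be a convex body, and let $\Pi_n$ be the space of real polynomials of total degree at most $n$. Let $K_n$ be the reproducing kernel of $\Pi_n$ in $L^2(D)$. The Christoffel function is
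$$\lambda_n(x)=\lambda_n(x,D)=\frac1{K_n(x,x)}=\min\Big\{\int_Dp^2:\ p\in\Pi_n,\ p(x)=1\Big\}.$$
The minimum is attained by the *extremal polynomial* $K_n(x,\cdot)/K_n(x,x)$. We write $|\cdot|$ for the Euclidean norm, $B$ for its unit ball, and $\|p\|_D=\max_D|p|$.

For $x\in\operatorname{int}D$, the $d$-dimensional versions of Prymak's quantities [P2] are
$$L(x)=\sup\big\{(1-|\mathcal L^{-1}x|)^{1/2}|\det\mathcal L|:\ x\in\mathcal LB\subset D\big\},$$
$$U(x)=\inf\Big\{\prod_{i=1}^d(\mathcal U^{-1}x)_i^{1/2}\,|\det\mathcal U|:\ x\in\mathcal U([0,\tfrac12]^d),\ D\subset\mathcal U([0,1]^d)\Big\},$$
where $\mathcal L$ and $\mathcal U$ are invertible affine maps.

Our exact formula uses the possibly degenerate ellipses
$$\gamma_{x,w,v}(t)=x\cos^2\tfrac t2+w\sin^2\tfrac t2+v\sin t .$$
Put
$$E_x=\{v:\ \gamma_{x,w,v}(\mathbb R)\subset D\text{ for some }w\in D\},\qquad A_x=\{\xi:\ \xi\cdot v\le1\text{ for all }v\in E_x\}.$$
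Thus $E_x$ is the set of velocities at $x$ of inscribed ellipses. It is the unit ball of a norm $\|\cdot\|_x$, and $A_x$ is its polar. Burns, Levenberg, Ma'u and Révész [BLMR] proved that $\|\cdot\|_x$ is the Baran metric, and that $d!(2\pi)^{-d}\operatorname{vol}A_x$ is the density of the normalized equilibrium measure of $D$. Our proofs do not use these two facts.

Finally, let $\mathcal F$ be the compact set of affine functions $f$ with $f(D)=[0,1]$. The affine-invariant distance from $x$ to the boundary is
$$\delta(x)=\min_{f\in\mathcal F}f(x)\in(0,\tfrac12].$$
It satisfies $\delta(x)\ge\operatorname{dist}(x,\partial D)/\operatorname{diam}D$.

### 1.1. Previous results

*Estimates up to constants.* For $d=2$, Prymak [P2] proved that $U\le cL$ and that $\lambda_n\asymp n^{-2}L\asymp n^{-2}U$, after a retraction near the boundary. He conjectured both statements for all $d$. In higher dimensions, upper estimates for general bodies appear in [P1], and two-sided estimates are known for smooth bodies ([BO]; see [AMO, Theorem 1]). Dai and Prymak [DP] proved the intended application of the conjecture, the existence of optimal polynomial meshes, by another route. They used a Bernstein inequality, a doubling property and fast decreasing polynomials for Dubiner's metric.

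*Exact asymptotics.* The measures $K_n(x,x)\,dx/\dim\Pi_n$ converge weakly to the equilibrium measure [BBW]. Pointwise asymptotics and universality on the ball and the simplex were obtained from explicit formulas by Xu [X1, X2] and by Kroó and Lubinsky [KL]. The strongest general result I know is that of Huang [H]. For a fixed **centrally symmetric** convex body, it gives the limit of $n^{-d}K_n(x+a/n,x+b/n)$, uniformly on **compact subsets of the interior**. That theorem allows Bernstein–Markov measures, and it states no rate of convergence.

### 1.2. New results

Throughout the paper,
$$N=n\sqrt{\delta(x)},\qquad\varepsilon_N=\sqrt{\frac{\log N}{N}} .$$

**Theorem A (uniform asymptotics).** There are constants $C_d$ and $N_d$, depending only on $d$, with the following property. For every convex body $D\subset\mathbb R^d$, every $x\in\operatorname{int}D$ and every $n$ with $N\ge N_d$,
$$\left|\frac{n^d\operatorname{vol}A_x}{(2\pi)^d}\,\lambda_n(x,D)-1\right|\le C_d\,\varepsilon_N .$$

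Both $x$ and $D$ may vary with $n$. For general non-symmetric bodies, even the existence of $\lim n^d\lambda_n(x)$ at every interior point appears to be new. The uniformity and the rate go beyond [H] for symmetric bodies too.

The asymptotic formula requires $N\to\infty$. Indeed, for $D=[-1,1]$ and $x=\cos(s/n)$, the Mehler–Heine formula shows that the ratio in Theorem A tends to $2/\big(\pi s(J_0(s)^2+J_1(s)^2)\big)$. I do not claim that the rate $\varepsilon_N$ is optimal.

**Theorem B (Prymak's conjecture).**

(i) For every convex body $D\subset\mathbb R^d$ and every $x\in\operatorname{int}D$,
$$L(x)\le U(x)\le\Gamma_dL(x),\qquad\Gamma_d=\sqrt{\frac{2d^d(d+1)^d}{d!}}\le\sqrt2\,\big(e(d+1)\big)^{d/2}.$$
In particular $\Gamma_2=6$. The constant $\Gamma_d$ cannot be replaced by a number smaller than $d^{d/2}$.

(ii) Let $B\subset D\subset dB$ and $0<\kappa\le\frac12$. For $x\in D$ and $n\ge1$, put $x_n=tx$, where $t\in(0,1]$ is maximal with $tx\in(1-\kappa n^{-2})D$. Then
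$$\lambda_n(x,D)\asymp n^{-d}L(x_n)\asymp n^{-d}U(x_n),$$
with constants depending only on $d$ and $\kappa$.

By John's theorem, every convex body has an affine image as in (ii). The case $d=2$, $\kappa=2^{-4}$ is the main theorem of [P2].

**Theorem C (universality).** Let $D\subset\mathbb R^d$ be any convex body.

(i) Let $\rho\ge1$. If $N\ge N_{d,\rho}$ and $a,b\in\rho E_x$, then
$$\left|\frac{(2\pi)^d}{n^d}K_n\Big(x+\frac an,x+\frac bn\Big)-\int_{A_x}e^{i\xi\cdot(a-b)}d\xi\right|\le C_{d,\rho}\sqrt{\varepsilon_N}\,\operatorname{vol}A_x .$$

(ii) Let $\mu$ be a finite positive measure on $D$ with the Bernstein–Markov property $\|p\|_D\le e^{o(n)}\|p\|_{L^2(\mu)}$ for $p\in\Pi_n$. Suppose $d\mu=\varphi\,dy$ on an open set $O\subset\operatorname{int}D$, where $\varphi$ is positive and continuous. Then the reproducing kernel of $\Pi_n$ in $L^2(\mu)$ satisfies
$$\frac{(2\pi)^d}{n^d}K^\mu_n\Big(x+\frac an,x+\frac bn\Big)\longrightarrow\frac1{\varphi(x)}\int_{A_x}e^{i\xi\cdot(a-b)}d\xi,$$
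uniformly for $x$ in compact subsets of $O$ and $a,b$ in bounded subsets of $\mathbb R^d$.

Part (ii) is Huang's limit theorem, for real arguments, without the symmetry hypothesis.

**Theorem D (sharp Bernstein inequality).** Under the hypotheses of Theorem A,
$$(1-C_d\varepsilon_N)\,nA_x\subset\{\nabla p(x):\ p\in\Pi_n,\ \|p\|_D\le1\}\subset nA_x .$$

The right inclusion is Sarantopoulos's inscribed ellipse bound [S]. The Bernstein–Markov pseudometric
$$\sup_{\|p\|_D\le1,\ \deg p\ge1}\frac{|v\cdot\nabla p(x)|}{\deg p\,\sqrt{1-p(x)^2}}$$
is at most $\|v\|_x$, with equality for symmetric bodies [BLMR, §3]. The left inclusion gives equality for all convex bodies, as proposed in Révész's Hypotheses B and C [R].

### 1.3. Method and credits

As in [H], we compare polynomials near $x$ with functions whose Fourier transform is supported in $A_x$. The main new step is a polynomial approximation of every plane wave with frequency in $\operatorname{int}A_x$, uniformly in $D$ and $x$ (Proposition 5).

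This step rests on a dual description of $A_x$ by affine maps from $D$ into simplices (Lemma 2). That description is an infinitesimal relative of Ma'u's formula for the extremal function of a polytope [M]. We then use the classical square-root map from the simplex to the sphere. The body $M$ below is an infinitesimal form of the Dubiner balls of [DP]. Products of univariate peak polynomials on a circumscribed parallelotope are used in [P1, P2].

Unless stated otherwise, the constants $c,C,C_0,\dots$ and those in $O(\cdot)$ and $\asymp$ depend only on $d$. So does the meaning of "$N$ large".

## 2. Geometry

Fix $x\in\operatorname{int}D$ and write $\delta=\delta(x)$. Let $\mathcal P$ be the cone of affine functions that are nonnegative on $D$. Every $\ell\in\mathcal P$ equals $af+b$ with $f\in\mathcal F$ and $a,b\ge0$. Hence $\max_D\ell\le\ell(x)/\delta$.

For $y,w\in D$,
$$\ell(\gamma_{y,w,v}(t))=\ell(y)\cos^2\tfrac t2+2(\nabla\ell\cdot v)\cos\tfrac t2\sin\tfrac t2+\ell(w)\sin^2\tfrac t2 .$$
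Therefore
$$\gamma_{y,w,v}(\mathbb R)\subset D\iff(\nabla\ell\cdot v)^2\le\ell(y)\ell(w)\ \text{ for all }\ell\in\mathcal P,\tag{1}$$
and it suffices to test $\ell\in\mathcal F$. It follows that
$$|\nabla\ell\cdot v|\le\frac{\|v\|_x}{\sqrt\delta}\,\ell(x)\quad(\ell\in\mathcal P),\qquad\text{and hence}\qquad x+\sqrt\delta\,E_x\subset D.\tag{2}$$

For $f\in\mathcal F$ put $\omega_f=\nabla f/\sqrt{f(x)}$, and let
$$M=\{v:\ |\omega_f\cdot v|\le1\text{ for all }f\in\mathcal F\}.$$
Choose $f_1,\dots,f_d\in\mathcal F$ so that the matrix $\Omega$ with rows $\omega_{f_i}$ has maximal $|\det\Omega|$. This maximum is positive. Also $f_i(x)\le\frac12$, since otherwise $1-f_i$ would give a larger determinant.

Let $g$ be the centroid of $D$. We use the classical Minkowski–Radon inequality: $f(g)\ge1/(d+1)$ for all $f\in\mathcal F$.

**Lemma 1.**

(a) $E_x\subset M$. If $v\in(d+1)^{-1/2}M$, then $\gamma_{x,g,v}(\mathbb R)\subset D$.

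(b) $\{v:|\Omega v|_1\le1\}\subset M\subset\{v:|\Omega v|_\infty\le1\}$.

(c) $U(x)=1/|\det\Omega|\asymp1/\operatorname{vol}A_x$.

*Proof.* Part (a) follows from (1), because $f(w)\le1$ and $f(g)\ge1/(d+1)$.

By Cramer's rule and maximality, every $\omega_f$ equals $\sum c_i\omega_{f_i}$ with $|c_i|\le1$. This gives (b).

Let $\mathcal U$ be admissible for $U(x)$, and write $\mathcal U^{-1}=(\ell_1,\dots,\ell_d)$. The quantity being minimized is $1/|\det(\nabla\ell_i/\sqrt{\ell_i(x)})_i|$. Each $\ell_i$ has the form $af+b$ with $0<a\le1$ and $b\ge0$. So $\nabla\ell_i/\sqrt{\ell_i(x)}=\theta\omega_f$ with $0<\theta\le\sqrt a\le1$. Thus $U(x)\ge1/|\det\Omega|$, and the choice $\ell_i=f_i$ gives equality. The comparison with $\operatorname{vol}A_x$ follows from (a) and (b). ∎

### Proof of Theorem B(i)

Let $\operatorname{pr}:\mathbb R^{d+1}\to\mathbb R^d$ delete the first coordinate. If $\mathbf e=(z_0,z)$ is a unit vector, then $\operatorname{pr}$ restricted to $\mathbf e^\perp$ multiplies volumes by $|z_0|=\sqrt{1-|z|^2}$.

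*The inequality $L\le U$.* Let $x\in\mathcal LB\subset D$ and $z=\mathcal L^{-1}x$, and lift $z$ to a unit vector $\mathbf e$. For $u\perp\mathbf e$ with $|u|\le1$, the curve $\mathcal L\operatorname{pr}(\mathbf e\cos t+u\sin t)$ lies in $D$ and has the form $\gamma_{x,w,v}$. The velocities $v$ of these curves fill a set $TB\subset E_x\subset M$, where $T$ is linear and $|\det T|=\sqrt{1-|z|^2}\,|\det\mathcal L|$.

The rows of $\Omega T$ have length at most $1$. By Hadamard's inequality, $|\det T|\le1/|\det\Omega|=U(x)$. Since $1-|z|\le1-|z|^2$, we get $L(x)\le U(x)$.

*The inequality $U\le\Gamma_dL$.* Now let $TB$ be the ellipsoid of maximal volume in $M$. By John's theorem (see [B]), there are unit vectors $u_j\in\partial(T^{-1}M)$ and numbers $c_j>0$ with $\sum c_ju_ju_j^{\mathsf T}=I$ and $\sum c_j=d$.

All the vectors $T^{\mathsf T}\omega_f$ have length at most $1$. For each $j$, some $f$ satisfies $|T^{\mathsf T}\omega_f\cdot u_j|=1$, and so $u_j=\pm T^{\mathsf T}\omega_f$. The Cauchy–Binet formula gives
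$$1=\sum_{j_1<\dots<j_d}c_{j_1}\cdots c_{j_d}\det(u_{j_1},\dots,u_{j_d})^2\le\frac{d^d}{d!}(\det T)^2(\det\Omega)^2 .$$
Hence $U(x)\le\sqrt{d^d/d!}\,|\det T|$.

Consider the surjective affine map
$$S(u_0,u)=\frac{1+u_0}2\,x+\frac{1-u_0}2\,g+\frac{Tu}{\sqrt{d+1}}$$
from $\mathbb R^{d+1}$ to $\mathbb R^d$. By Lemma 1(a), it sends every point $(\cos t,\theta\sin t)$ with $|\theta|=1$ into $D$. So it sends the whole unit ball into $D$.

Write $S=\mathcal L\circ\operatorname{pr}\circ\mathcal O$, where $\mathcal O$ is orthogonal and $\mathcal L$ is an invertible affine map. Then $\mathcal LB\subset D$. Put $\mathbf e=\mathcal O(1,0)$ and $z=\operatorname{pr}\mathbf e$, so that $\mathcal Lz=x$. Restricting the linear part of $S$ to $\{u_0=0\}$ gives
$$(d+1)^{-d/2}|\det T|=\sqrt{1-|z|^2}\,|\det\mathcal L|\le\sqrt2\,L(x).$$
This proves $U\le\Gamma_dL$.

*The lower bound on the constant.* Let $D=\{y\in[0,1]^{d+1}:\sum y_j=1\}$, viewed in its affine hull, and let $x$ be its centroid. Each $f\in\mathcal F$ has the form $\sum c_jy_j$ with $0\le c_j\le1$. Then $|\nabla f|^2\le\sum c_j=(d+1)f(x)$, so Hadamard's inequality gives $U(x)\ge(d+1)^{-d/2}$. The largest ellipsoid in $D$ is the inscribed ball, of radius $(d(d+1))^{-1/2}$. So $L(x)\le(d(d+1))^{-d/2}$ and $U(x)/L(x)\ge d^{d/2}$. ∎

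### A dual description of $A_x$

**Lemma 2.** For every $\xi\in\operatorname{int}A_x$ there are $m\le2d+2$, nonzero $\ell_1,\dots,\ell_m\in\mathcal P$ and real numbers $\alpha_1,\dots,\alpha_m$ such that
$$\sum\ell_j\equiv1,\qquad\sum\alpha_j\nabla\ell_j=\xi,\qquad\sum\alpha_j^2\ell_j(x)\le1,\qquad\sum\alpha_j\ell_j(x)=0 .$$

*Proof.* Let $Z$ be the set of $\xi$ that satisfy the first three conditions for some finite family. It contains $0$. It is convex, since two families can be concatenated after their functions are multiplied by $\theta$ and $1-\theta$. We show that the polar of $Z$ lies in $E_x$.

Suppose $\xi\cdot v\le1$ for all $\xi\in Z$. Put $I(0)=0$, and for nonzero $\ell\in\mathcal P$ put
$$I(\ell)=\sup\Big\{\sum_j\frac{(\nabla\ell_j\cdot v)^2}{\ell_j(x)}:\ \ell=\sum_j\ell_j\text{ is a finite sum with }\ell_j\in\mathcal P\setminus\{0\}\Big\}.$$
By (2), $I$ is finite. It is nonnegative, positively homogeneous and superadditive, hence concave.

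We claim that $I(1)\le1$. Suppose a decomposition of $1$ gives the value $\sigma^2$, with $\sigma>0$. Then $\alpha_j=\nabla\ell_j\cdot v/(\sigma\ell_j(x))$ defines a point $\xi\in Z$ with $\xi\cdot v=\sigma$. So $\sigma\le1$.

The constant function $1$ is an interior point of $\mathcal P$ in the space of affine functions. Hence $I$ has a supergradient $\chi$ there. By homogeneity, $\chi(1)=I(1)$ and $\chi\ge I$ on $\mathcal P$. The linear functional
$$\ell\mapsto\chi(\ell)+(1-I(1))\ell(x)$$
sends $1$ to $1$, so it is evaluation at some point $w$. It is nonnegative on $\mathcal P$, so $w\in D$. Moreover, $\ell(w)\ge I(\ell)\ge(\nabla\ell\cdot v)^2/\ell(x)$ for every nonzero $\ell\in\mathcal P$. By (1), $v\in E_x$.

The bipolar theorem now gives $A_x\subset\overline Z$. Since $Z$ is convex, $\operatorname{int}A_x\subset Z$.

The vectors $(\ell_j,\alpha_j\nabla\ell_j,\alpha_j^2\ell_j(x))$ lie in a space of dimension $2d+2$. By Carathéodory's theorem for cones, their sum is a positive combination of at most $2d+2$ of them. Absorb the coefficients into the $\ell_j$. Finally, subtract $\sum_i\alpha_i\ell_i(x)$ from every $\alpha_j$. This preserves $\xi$, because $\sum\nabla\ell_j=0$, and it does not increase $\sum\alpha_j^2\ell_j(x)$. ∎

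### Normal coordinates

Under an invertible affine map with linear part $T$, the number $\delta$ is unchanged, $E_x$ becomes $TE_x$, and $\lambda_n$ is multiplied by $|\det T|$. Theorems A, C(i) and D are therefore affine invariant.

In Sections 3–5 we apply the map $y\mapsto\Omega(y-x)$, which divides $\lambda_n$ by $U(x)$. Then $x=0$, and we drop the subscript $x$. In these coordinates,
$$f_i(y)=t_i+\sqrt{t_i}\,y_i,\qquad\delta\le t_i\le\tfrac12 .\tag{3}$$
By Lemma 1 and (1),
$$\frac{|v|}{\sqrt d}\le\|v\|\le(d+1)|v|,\qquad(\nabla\ell\cdot v)^2\le(d+1)^2|v|^2\,\ell(0)\ell(g)\quad(\ell\in\mathcal P).\tag{4}$$
Put
$$\Lambda=\frac{(2\pi)^d}{\operatorname{vol}A},\qquad\Psi(z)=\frac1{\operatorname{vol}A}\int_Ae^{i\xi\cdot z}\,d\xi .$$
Then $\Lambda\asymp1$. The function $\Psi$ is real on $\mathbb R^d$, with $\Psi(0)=1$ and $\int_{\mathbb R^d}\Psi^2=\Lambda$. Theorem A states that $n^d\lambda_n(0)=\Lambda+O(\varepsilon_N)$.

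## 3. The lower bound

**Lemma 3.** For all $p\in\Pi_n$ and $z=a+ib\in\mathbb C^d$,
$$|p(z)|\le\|p\|_D\exp\big(n\|b\|+C_0n|z|^2/\sqrt\delta\big).$$

*Proof.* Suppose $s>0$ and $w\in D$ satisfy, for all $\ell\in\mathcal P$,
$$\ell(a)+s^2\ell(w)\ge0,\qquad(\nabla\ell\cdot b)^2\le4s^2\ell(w)\big(\ell(a)+s^2\ell(w)\big).\tag{5}$$
Put $y=(a+s^2w)/(1+s^2)$ and $v=b/(2s\sqrt{1+s^2})$. Then $y\in D$, and by (1) the curve $\gamma=\gamma_{y,w,v}$ lies in $D$. If $\sinh(t/2)=s$, then $\gamma(it)=z$ and $t\le2s$. Since $p\circ\gamma$ is a trigonometric polynomial of degree at most $n$, we get $|p(z)|\le e^{2ns}\|p\|_D$.

It remains to choose $s$ and $w$. Let $\alpha=\|a\|/\sqrt\delta$.

*Case $\alpha\le\frac12$.* By (2), $\ell(a)\ge(1-\alpha)\ell(0)$. In particular $a\in D$, so we may assume $b\ne0$. Choose $w$ with $(\nabla\ell\cdot b)^2\le\|b\|^2\ell(0)\ell(w)$ for all $\ell\in\mathcal P$. Since $(1+\alpha)^2(1-\alpha)\ge1$, condition (5) holds with
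$$2s=(1+\alpha)\|b\|\le\|b\|+C|z|^2/\sqrt\delta .$$

*Case $\alpha>\frac12$.* Take $w=g$ and $s=(d+1)|z|$. By (4), both $|\nabla\ell\cdot a|$ and $|\nabla\ell\cdot b|$ are at most $s\sqrt{\ell(0)\ell(g)}$, which is at most $\frac12(\ell(0)+s^2\ell(g))$. Hence $\ell(a)+s^2\ell(g)\ge\ell(0)/2$, and (5) holds. Here $2s\le4\alpha s\le C|z|^2/\sqrt\delta$. ∎

We also need a comparison of Christoffel functions. If $y,u\in D$ and $0<\eta\le1$, then $\eta D+(1-\eta)u\subset D$. Consequently
$$\lambda_n(\eta y+(1-\eta)u)\ge\eta^d\lambda_n(y).\tag{6}$$

Let $N$ be large, and let $p$ be the extremal polynomial at $0$. By (6) with $\eta=1/N$,
$$p(y)^2\le\lambda_n(0)/\lambda_n(y)\le N^d\qquad\text{for }y\in(1-1/N)D .$$
Define the entire function
$$G(z)=p\Big(\frac{(1-1/N)z}n\Big)\exp\Big(-\frac{C_0+1}N\sum_jz_j^2\Big).$$
Lemma 3, applied to $p((1-1/N)\,\cdot)$, and (4) give
$$|G(a+ib)|\le N^{d/2}\exp\Big(-\frac{|a|^2}N+\|b\|+\frac{C_1\|b\|^2}N\Big).\tag{7}$$

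Let $\widehat G(\xi)=\int_{\mathbb R^d}G(a)e^{-i\xi\cdot a}da$. The Gaussian decay in (7) allows us to shift the contour to $\mathbb R^d+ib$. So, for every real $b$,
$$|\widehat G(\xi)|\le CN^d\exp\big(\xi\cdot b+\|b\|+C_1\|b\|^2/N\big).$$
Suppose $\xi\in\partial((1+r)A)$ with $r>0$. Choose $v$ with $\|v\|=1$ and $\xi\cdot v=1+r$, and take $b=-Nrv/(2C_1)$. This gives
$$|\widehat G(\xi)|\le CN^de^{-Nr^2/(4C_1)} .$$
Put $A'=\big(1+\sqrt{8C_1(d+1)}\,\varepsilon_N\big)A$ and $\Lambda'=(2\pi)^d/\operatorname{vol}A'$. Then $\Lambda'=\Lambda+O(\varepsilon_N)$. Integrating the last bound in $r$ yields
$$\int_{\mathbb R^d\setminus A'}|\widehat G|\le C/N.\tag{8}$$

Since $G(0)=1$, Fourier inversion gives $(2\pi)^{-d}\int_{A'}\widehat G=1+O(1/N)$. By Plancherel's theorem,
$$(2\pi)^{-d}\|\widehat G-\Lambda'1_{A'}\|_2^2=\|G\|_2^2-\Lambda'+O(1/N).$$
The integral of $G^2$ over $nD$ is at most $(1-1/N)^{-d}n^d\lambda_n(0)$. By (2), $nD\supset NE$, so by (7) the integral of $G^2$ over the complement of $nD$ is $O(1/N)$. Therefore
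$$0\le(2\pi)^{-d}\|\widehat G-\Lambda'1_{A'}\|_2^2\le(1-1/N)^{-d}n^d\lambda_n(0)-\Lambda+C\varepsilon_N.\tag{9}$$
In particular,
$$n^d\lambda_n(0)\ge\Lambda-C\varepsilon_N.\tag{10}$$

## 4. Polynomial plane waves

We first construct a peak polynomial whose maximum on $D$ is exactly $1$.

**Lemma 4.** For every integer $q\ge1$ there is $W_q\in\Pi_{2d(q-1)}$ with $W_q(0)=1$ and
$$0\le W_q(y)\le\prod_{i=1}^d\min\Big\{1,\frac{6\max\{1,(q\sqrt\delta)^{-1}\}}{1+q|y_i|}\Big\}\qquad(y\in D).$$

*Proof.* Fix $t\in[\delta,\frac12]$ and write $t=\sin^2(\theta_0/2)$ with $\theta_0\in[0,\pi]$. Let
$$F(\theta)=\Big(\frac{\sin(q\theta/2)}{q\sin(\theta/2)}\Big)^2 .$$
The function $1-(1-F(\theta-\theta_0))(1-F(\theta+\theta_0))$ is an even trigonometric polynomial of degree at most $2(q-1)$. So it equals $V_t(s)$, where $s=\sin^2(\theta/2)$ and $V_t$ is a polynomial of degree at most $2(q-1)$. We have $V_t(t)=1$ and $0\le V_t\le1$ on $[0,1]$.

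For $\theta\in[0,\pi]$ put $\varrho=|\sin\frac{\theta-\theta_0}2|$. Then
$$\varrho\le\sin\tfrac{\theta+\theta_0}2\le\varrho+2\sqrt t,\qquad|s-t|=\varrho\sin\tfrac{\theta+\theta_0}2 .$$
It follows that $V_t(s)\le\min\{1,2(q\varrho)^{-2}\}\le6(1+q\varrho)^{-2}$, and that
$$1+\frac{q|s-t|}{\sqrt t}\le1+2q\varrho+\frac{(q\varrho)^2}{q\sqrt t}\le\max\{1,(q\sqrt\delta)^{-1}\}(1+q\varrho)^2 .$$
By (3), the polynomial $W_q(y)=\prod_iV_{t_i}(f_i(y))$ has the required properties. ∎

**Proposition 5.** Let $N$ be large and put $k=\lceil(d+1)\log N\rceil$. There are a number $R_0\in(0,N]$ and a real polynomial $Q$, with $Q(0)=1$ and $0\le Q\le1$ on $nD$, such that the following holds. For every $\xi\in\operatorname{int}A$ there is a complex polynomial $p_\xi$ of degree at most $(1+C_*\varepsilon_N)n$ with
$$|p_\xi(z)-Q(z)e^{i\xi\cdot z}|\le\mathcal E(z):=e^{-k}\min\Big\{\frac{|z|}{R_0},\frac{R_0}{|z|}\Big\}^k\qquad(z\in nD).$$

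*Proof.* Put $R=\sqrt{kN}$, $\tau=|z|/R$ and $m_0=2d+2$. The ratio $k/R=R/N\asymp\varepsilon_N$ is small, and $N\le n$.

**Step 1: a function with the right phase.** Take $\ell_j$ and $\alpha_j$, $1\le j\le m\le m_0$, from Lemma 2. Put
$$\beta_j=\ell_j(0)>0,\qquad u_j(z)=\frac{\ell_j(z/n)}{\beta_j}-1 .$$
Then $\sum\beta_j=1$, $\sum\beta_j\alpha_j=0$ and $\sum\beta_j\alpha_j^2\le1$. For $z\in\mathbb C^d$,
$$\sum\beta_ju_j=0,\qquad\sum\beta_j\alpha_ju_j=\frac{\xi\cdot z}n,\tag{11}$$
$$|u_j|\le\frac{(d+1)|z|}N\le\frac\tau2,\qquad\sum\beta_j|u_j|^2\le\frac{(d+1)^2|z|^2}{n^2}.\tag{12}$$
To prove (12), treat the real and imaginary parts of $z$ separately and use (4). The first bound then follows from (2). The second follows from (1): for real $v$ and a suitable $w\in D$,
$$\sum(\nabla\ell_j\cdot v)^2/\beta_j\le\|v\|^2\sum\ell_j(w)=\|v\|^2 .$$

Define polynomials in $r=(r_1,\dots,r_m)$ by
$$\Phi(r)=\sum_j\beta_j(1+i\alpha_j)r_j,\qquad H(r)=\Phi(r)^{2n}\prod_j\Big(\frac{1+r_j}2\Big)^{2k}.$$
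Let $r_j(z)=\sqrt{1+u_j(z)}$, with the principal branch. This function is holomorphic near the complex ball $|z|\le R$, and it is nonnegative on $nD$.

On the ball, $r_j=1+u_j/2+O(|u_j|^2)$. By the Cauchy–Schwarz inequality and (12),
$$\sum\beta_j(1+|\alpha_j|)|u_j|^2\le2\max_j|u_j|\Big(\sum\beta_j|u_j|^2\Big)^{1/2}\le\frac{C|z|^2}{nN}.$$
So (11) gives
$$\Phi(r(z))=1+\frac{i\,\xi\cdot z}{2n}+O\Big(\frac{|z|^2}{nN}\Big).$$
Since $|\xi|\le C$ and $R/n$ is small, we can take logarithms. We obtain
$$H(r(z))=e^{i\xi\cdot z-h(z)},\qquad|h(z)|\le C\,\frac{|z|^2+k|z|}N\le Ck\qquad(|z|\le R),$$
where $h$ is holomorphic.

**Step 2: correcting the phase.** Let $T$ be the Taylor polynomial of $e^h$ at $0$ of degree $k-1$. By Cauchy's estimates on complex lines, the homogeneous part of $e^h$ of degree $j$ is bounded by $e^{Ck}\tau^j$. Hence
$$|T(z)|\le e^{Ck}(1+\tau)^k\ \text{ for all }z,\qquad|T(z)-e^{h(z)}|\le2e^{Ck}\tau^k\ \text{ for }\tau\le\tfrac12.\tag{13}$$

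**Step 3: removing the square roots.** For $\sigma\in\{\pm1\}^m$ write $\sigma r=(\sigma_1r_1,\dots,\sigma_mr_m)$. Put
$$P_\xi(z)=T(z)\sum_{\sigma\in\{\pm1\}^m}H(\sigma r(z)).$$
The sum is even in each $r_j$. It is therefore a polynomial of degree at most $n+mk$ in the affine functions $r_j^2=1+u_j(z)$. So $P_\xi$ is a polynomial of degree at most $n+(m_0+1)k$.

Let $z\in nD$. Then the $r_j$ are real and $\sum\beta_jr_j^2=1$. In the inner product with weights $\beta_j$, the vectors $(1,\dots,1)$ and $(\alpha_j)$ are orthogonal and have norm at most $1$. Bessel's inequality gives
$$|\Phi(\sigma r)|^2=\Big(\sum\beta_j\sigma_jr_j\Big)^2+\Big(\sum\beta_j\alpha_j\sigma_jr_j\Big)^2\le1 .$$
Also $\big(\frac{1\pm r_j}2\big)^2\le1+\tau$ and $\big(\frac{1-r_j}2\big)^2\le|1-r_j^2|\le\tau$. Therefore
$$|H(r)|\le(1+\tau)^{mk},\qquad|H(\sigma r)|\le\tau^k(1+\tau)^{(m-1)k}\quad\text{for }\sigma\ne(1,\dots,1).\tag{14}$$

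For $\tau\le\frac12$ we have $|TH(r)-e^{i\xi\cdot z}|=|T-e^h|\,|H(r)|$. For $\tau>\frac12$ we bound the same difference by $|T|\,|H(r)|+1$ and use $1+\tau\le3\tau$. In both cases (13) and (14) bound it by $e^{Ck}\tau^k(1+\tau)^{mk}$. They give the same bound for each term $TH(\sigma r)$ with $\sigma\ne(1,\dots,1)$. Thus, for some $C_2\ge1$,
$$|P_\xi(z)-e^{i\xi\cdot z}|\le\big[C_2\,\tau(1+\tau)^{m_0}\big]^k\qquad(z\in nD).\tag{15}$$

**Step 4: localization.** Put
$$\tau_0=\frac1{e\,2^{m_0}C_2},\qquad R_0=\tau_0R,\qquad q=\Big\lceil\frac{6\sqrt d\,n}{R_0}\Big\rceil,\qquad Q(z)=W_q(z/n)^{(m_0+2)k}.$$
None of these depends on $\xi$. Let $p_\xi=QP_\xi$. Its degree is at most $n+Ckn/R\le(1+C_*\varepsilon_N)n$.

We have $q\sqrt\delta\ge N/R\ge1$. So Lemma 4 gives $0\le W_q(z/n)\le\min\{1,\tau_0/\tau\}$ on $nD$. Since $1+\tau\le2\max\{1,\tau/\tau_0\}$,
$$C_2\,\tau(1+\tau)^{m_0}\min\{1,\tau_0/\tau\}^{m_0+2}\le e^{-1}\min\{\tau/\tau_0,\tau_0/\tau\}.$$
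Multiplying (15) by $Q(z)$ completes the proof. ∎

## 5. Proofs of Theorems A and D

**Proof of Theorem A.** On $nD$, the function $\Psi$ is a uniform limit of finite convex combinations of the functions $e^{i\xi\cdot z}$ with $\xi\in\operatorname{int}A$. The corresponding combinations of the $p_\xi$ form a bounded sequence in a finite-dimensional space.

Pass to a convergent subsequence and take the real part of its limit. This gives a real polynomial $P$ of degree at most $(1+C_*\varepsilon_N)n$ with $|P-Q\Psi|\le\mathcal E$ on $nD$. In particular $P(0)=1$.

We have $\int_{\mathbb R^d}\mathcal E^2\le Ce^{-2k}R_0^d\le CN^{-2}$. Since $0\le Q\le1$, it follows that $\|P\|_{L^2(nD)}\le\sqrt\Lambda+C/N$. Testing with $y\mapsto P(ny)$ gives
$$\lambda_{n'}(0)\le n^{-d}(\Lambda+C/N)\qquad\text{whenever }n'\ge(1+C_*\varepsilon_N)n.\tag{16}$$

Now put $n_1=\lfloor n/(1+2C_*\varepsilon_N)\rfloor$ and $N_1=n_1\sqrt\delta$. For large $N$ we have $n_1/n=1-O(\varepsilon_N)$ and $N/2\le N_1\le N$. Hence $\varepsilon_{N_1}\le2\varepsilon_N$, and so $(1+C_*\varepsilon_{N_1})n_1\le n$.

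Apply (16) with $(n_1,n)$ in place of $(n,n')$. We get $n^d\lambda_n(0)\le\Lambda+C\varepsilon_N$. Together with (10), this proves Theorem A. ∎

**Proof of Theorem D.** The right inclusion is Bernstein's inequality for the trigonometric polynomials $p\circ\gamma_{0,w,v}$.

For the left inclusion, apply Proposition 5 with $n_1$ in place of $n$. For $\xi\in\operatorname{int}A$, the real polynomial
$$p(y)=\frac{\operatorname{Im}p_\xi(n_1y)}{1+e^{-k}}$$
belongs to $\Pi_n$ and satisfies $\|p\|_D\le1$. Near $0$ we have $\operatorname{Im}p_\xi(z)=Q(z)\sin(\xi\cdot z)+o(|z|)$, because $k\ge2$. Hence
$$\nabla p(0)=\frac{n_1\xi}{1+e^{-k}},\qquad\text{where}\quad\frac{n_1}{1+e^{-k}}\ge(1-C\varepsilon_N)n .$$
The set of gradients is closed, so the inclusion follows. ∎

## 6. Proof of Theorem B(ii)

We return to coordinates with $B\subset D\subset dB$. In this section constants may also depend on $\kappa$.

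First we show that $\lambda_n(x)\asymp\lambda_n(x_n)$. This is essentially [P1, Proposition 1.4], and we include a proof. Write $x_n=tx$, so that $t\ge1-\kappa n^{-2}\ge\frac12$. By (6), $\lambda_n(x_n)\ge2^{-d}\lambda_n(x)$.

Conversely, let $p$ be the extremal polynomial at $x$. For $s\in[t/2,t]$, (6) gives
$$p(sx)^2\le\frac{\lambda_n(x)}{\lambda_n(sx)}\le2^d\frac{\lambda_n(x)}{\lambda_n(x_n)}.$$
Apply Chebyshev's extremal inequality to $s\mapsto p(sx)$. The Chebyshev polynomial satisfies $T_n(1+h)\le e^{n\sqrt{2h}}$ for $h\ge0$, so
$$1=p(x)^2\le T_n\Big(1+\frac{4(1-t)}t\Big)^2\,2^d\frac{\lambda_n(x)}{\lambda_n(x_n)}\le2^de^{8\sqrt\kappa}\frac{\lambda_n(x)}{\lambda_n(x_n)}.$$

It remains to estimate $\lambda_n(x_n)$. Every $f\in\mathcal F$ satisfies $f(0)\ge1/(2d)$. Since $x_n\in(1-\kappa n^{-2})D$, we get
$$n\sqrt{\delta(x_n)}\ge\sqrt{\kappa/(2d)} .$$

For the lower bound, choose an integer $J=J(d,\kappa)$ so large that Theorem A applies at $x_n$ in degree $Jn$, with error at most $\frac12$. By Lemma 1(c),
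$$\lambda_n(x_n)\ge\lambda_{Jn}(x_n)\ge c\,n^{-d}U(x_n).$$

For the upper bound, pass to normal coordinates at $x_n$ and take $q=\lfloor n/(2d)\rfloor+1$ in Lemma 4. Then $W_q\in\Pi_n$, $q\ge n/(2d)$ and $q\sqrt\delta\ge c$. Hence $\int_DW_q^2\le Cq^{-d}$. In the original coordinates this says that $\lambda_n(x_n)\le Cn^{-d}U(x_n)$.

Finally, $U\asymp L$ by part (i). ∎

## 7. Proof of Theorem C

**(i)** Constants may now depend on $\rho$. We use normal coordinates and the notation of Section 3. By Theorem A and (9),
$$\|\widehat G-\Lambda'1_{A'}\|_2^2\le C\varepsilon_N .$$
Use the Cauchy–Schwarz inequality on $A'$, the bound (8) outside $A'$, and $\|\Lambda'1_{A'}-\Lambda1_A\|_1\le C\varepsilon_N$. This gives $\|\widehat G-\Lambda1_A\|_1\le C\sqrt{\varepsilon_N}$. Since $\widehat\Psi=\Lambda1_A$,
$$\sup_{\mathbb R^d}|G-\Psi|\le C\sqrt{\varepsilon_N}.$$
The function $\Psi$ is bounded and Lipschitz, and the Gaussian factor in $G$ is $1+O(1/N)$ on bounded sets. Hence
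$$\frac{K_n(0,b/n)}{K_n(0,0)}=p(b/n)=\Psi(b)+O(\sqrt{\varepsilon_N})\qquad(\|b\|\le\rho).$$
Together with Theorem A, this proves (i) for $a=0$.

For general $a$, put $x'=x+a/n$ and $\theta=\rho/N$. We may assume $\theta\le\frac12$. By (2), $|\ell(x')-\ell(x)|\le\theta\ell(x)$ for all $\ell\in\mathcal P$. So $\delta(x')\asymp\delta(x)$, and (1) gives
$$\sqrt{1-\theta}\,E_x\subset E_{x'}\subset\sqrt{1+\theta}\,E_x.\tag{17}$$
Apply the case already proved at $x'$, with increment $b-a\in3\rho E_{x'}$. By (17), replacing $A_{x'}$ with $A_x$ changes the integral by at most $C\operatorname{vol}(A_x)/N$. This proves (i).

**(ii)** We use Lubinsky's localization and comparison method, as in [KL]. All limits below are uniform for $x$ in a compact subset of $O$. Constants may depend on that subset, on $D$ and on $\mu$. By (17), $A_x$ depends continuously on $x$.

Lebesgue measure on $D$ also has the Bernstein–Markov property. Indeed, in Theorem B(ii) we have $x_n+\kappa n^{-2}B\subset D$, so $\lambda_n\ge cn^{-3d}$ on $D$.

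Fix $0<\eta<1$, and put
$$Y(y)=\Big(1-\frac{|y-x|^2}{(\operatorname{diam}D)^2}\Big)^{\lceil\eta n\rceil},\qquad n'=n+2\lceil\eta n\rceil .$$
Let $\mu_1,\mu_2$ be $\mu$ and Lebesgue measure on $D$, in either order. Let $p\in\Pi_n$ be extremal at $x$ for $\mu_1$. Then $\|p\|_D\le e^{o(n)}$, so $pY$ is exponentially small on $D$ outside any fixed neighbourhood of $x$. Hence
$$\lambda_{n'}^{\mu_2}(x)\le\int(pY)^2d\mu_2\le\Big(\frac{d\mu_2}{d\mu_1}(x)+o(1)\Big)\lambda_n^{\mu_1}(x)+o(n^{-d}).\tag{18}$$
Use (18) in both orders, together with Theorem A and monotonicity in the degree, and let $\eta\to0$. This gives
$$n^d\lambda_n^\mu(x)\to\frac{(2\pi)^d\varphi(x)}{\operatorname{vol}A_x}.\tag{19}$$

Now fix $\eta$ again and take $\mu_1=\mu$. Let $\tilde p\in\Pi_{n'}$ be extremal at $x$ for Lebesgue measure. The polynomial $pY-\tilde p$ vanishes at $x$, so it is orthogonal to $\tilde p$ in $L^2(D)$. By (18), (19) and Theorem A,
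$$\int_D(pY-\tilde p)^2=\int_D(pY)^2-\lambda_{n'}(x)\le(C\eta+o(1))\,n^{-d}.$$

Let $y=x+b/n$ with $b$ bounded. Then $K_{n'}(y,y)\le Cn^d$ for large $n$, so
$$|p(y)Y(y)-\tilde p(y)|^2\le C\eta+o(1).$$
Also $Y(y)\to1$. By (i), $\tilde p(y)$ tends to the average of $e^{i(1+2\eta)\xi\cdot b}$ over $\xi\in A_x$. Letting $\eta\to0$, we obtain
$$\frac{K_n^\mu(x,x+b/n)}{K_n^\mu(x,x)}=p(y)\longrightarrow\frac1{\operatorname{vol}A_x}\int_{A_x}e^{i\xi\cdot b}\,d\xi .$$
Combine this with (19), and replace $x$ by $x+a/n$ and $b$ by $b-a$. The continuity of $\varphi$ and $A_x$, and the symmetry of $A_x$, complete the proof. ∎
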